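\documentclass[11pt,oneside]{amsart}
\usepackage[a4paper,total={5.4in,8.7in}]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\uz}{\underline{z}}
\newcommand{\uw}{\underline{w}}
\newcommand{\cyc}{\operatorname{cycles}}

\title[Holomorphic motions of Cantor bundles]{A short construction of holomorphic motions for unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siqueira and Smania proved that the Cantor bundle over any hyperbolic set of the correspondence $(w-c)^q=z^p$ moves holomorphically in $\C^2$. We give a simpler proof, without shadowing or iteration of inverse branches. The motions from all nearby base points are obtained by solving one polynomial equation in a space of continuous functions. Their injectivity and uniqueness follow from a comparison of leading Taylor coefficients.
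\end{abstract}

\maketitle

\section{Introduction: main result and method}

A hyperbolic Julia set in the quadratic family $z^2+c$ moves holomorphically with the parameter \cite{MSS83,Lyu83}. If the exponent is replaced by a fraction $p/q$, with $p>q\ge2$, the map becomes the holomorphic correspondence
\begin{equation}
\f_c(z)=\{w\in\C:(w-c)^q=z^p\}.
\end{equation}
A point now has many orbits, and these may push it in different directions when $c$ varies. It is therefore the space of orbits that should be expected to move holomorphically.

\subsection{Motions in $\C^2$}
Siqueira and Smania \cite{SS17} embedded the space of orbits of a hyperbolic set $\Lambda$ in $\C^2$. The image is the \emph{Cantor bundle} $\B(\Lambda)$, and their main result is the following.

\begin{thm}[Main Theorem \ref{main}, abridged]
If $\Lambda$ is a hyperbolic set of $\f_{c_0}$, then $\B(\Lambda)$ has a holomorphic motion $h_c$ over a neighbourhood of $c_0$ which respects the dynamics. The first coordinate projects $h_c(\B(\Lambda))$ onto a hyperbolic set of $\f_c$.
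\end{thm}

This theorem is the source of the branched holomorphic motions of Julia sets in \cite{SS17}, and it is used again in \cite{Siq22,Siq20}. The proof in \cite[\S5]{SS17} sets up inverse branches on balls of uniform size and transports them between parameters. It then builds a double sequence of pull-backs and extracts limits by normality and a diagonal argument. A shadowing lemma, the continuity of shadowing and a connectedness argument complete the proof.

\subsection{Two lemmas in place of shadowing}
We work directly with the polynomial that defines the correspondence. Hyperbolicity becomes one inequality between its partial derivatives, the same for expanding and attracting sets, and we use it in two lemmas.

Lemma \ref{exist} solves the orbit equation for a continuous function on the compact space of pairs (parameter, orbit). Continuity and the conjugacy relation are built into the unknown. Since the parameter is a coordinate of this space, all base points are treated at once.

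Lemma \ref{rigid} is an identity theorem: two bounded holomorphic families of orbits that meet near the hyperbolic set are equal. It gives injectivity, uniqueness and the relation between different base points.

\subsection{Related work}
Proving stability by solving a conjugacy equation in a Banach space of continuous maps is the idea of Moser \cite{Mos69} and Mather \cite{Mat67}, and Lemma \ref{exist} is an adaptation of it. Continuing orbits as bounded solutions of an implicit recurrence is familiar from the anti-integrable limit \cite{MM92}; see \cite{CKLY11} for quadratic Julia sets. Jonsson \cite{Jon98} constructed holomorphic motions of hyperbolic sets of single-valued holomorphic maps. For multivalued systems, Ishii and Smillie \cite{IS10} obtained conjugacies of orbit spaces by shadowing, under a covering hypothesis, and \cite[\S1.3]{SS17} credits Ochs with orbit-space stability of hyperbolic repellers. The theorem and the definitions below come from \cite{SS17}. Our contribution is the proof, which uses no result of that paper.

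\subsection{Notation and background}\label{notation}
A \emph{region} is a connected open set, and $\pi:\C^2\to\C$ is the first coordinate. Sequences $\uz=(z_n)_{n\ge0}$ carry the product topology, and $\sigma\uz=(z_{n+1})_{n\geq0}$.

We use the implicit function theorem in the following form \cite[(10.2.1)]{Die60}. \emph{Let $\mathcal A$ be a complex Banach space and let $\Phi:\C\times\mathcal A\to\mathcal A$ be holomorphic. Suppose that $\Phi(0,F_0)=0$ and that the partial derivative of $\Phi$ in the second variable at $(0,F_0)$ is invertible. Then $F_0$ extends to a holomorphic curve $t\mapsto F_t$, defined near $0$, with $\Phi(t,F_t)=0$.}

\section{Hyperbolic sets and their motions}

\subsection{Hyperbolic sets}
A \emph{branch} of $\f_c$ is a holomorphic function $\varphi$ on an open set with $\varphi(z)\in\f_c(z)$. A nonempty compact set $\Lambda\subset\C\setminus\{0\}$ is \emph{semi-invariant} if each of its points has both an image and a pre-image in $\Lambda$. As $0$ is the only pre-image of $c$, we then have $c\notin\Lambda$.

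Let $\mu(z)|dz|$ be a conformal metric, with $\mu$ positive and continuous, on a region $V\supset\Lambda$. Consider the numbers
\[
\|\varphi'(z)\|_\mu=|\varphi'(z)|\,\mu(\varphi(z))/\mu(z),
\]
where $z\in V$ and $\varphi$ is a branch at $z$ with $\varphi(z)\in V$. A semi-invariant set $\Lambda$ is \emph{expanding} if their infimum exceeds $1$ for some $(V,\mu)$, and \emph{attracting} if their supremum is less than $1$ for some $(V,\mu)$. In either case it is \emph{hyperbolic}. The two types exclude each other: all metrics are comparable on $\Lambda$, and the product of the derivatives along an infinite orbit cannot tend to both $\infty$ and $0$.

\subsection{Cantor bundles}\label{bundles}
According to the type of $\Lambda$, put
\begin{equation}
P(c,z,w)=\begin{cases}(w-c)^q-z^p&\text{in the expanding case,}\\ (z-c)^q-w^p&\text{in the attracting case.}\end{cases}
\end{equation}
A \emph{$c$-orbit} is a sequence $\uz$ with $P(c,z_n,z_{n+1})=0$ for all $n$. It is thus a forward orbit of $\f_c$ in the first case and a backward orbit in the second. Let $X_c(S)$ be the set of $c$-orbits with all terms in $S$; it is compact if $S$ is. If $\Lambda$ is semi-invariant, every point of $\Lambda$ begins an orbit in $X_c(\Lambda)$, and $\sigma X_c(\Lambda)=X_c(\Lambda)$.

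Let $A_r=\{r<|z|<1/(2r)\}$ and $W_c=A_r\cap(c+A_r)$. Fix $r\in(0,1)$ small enough that $\Lambda\subset W_c$, fix $0<\delta\le r^{1+p/q}/p$, and set
\begin{equation}
E(\uz)=\Big(z_0,\ r\sum_{n\ge1}\delta^{n-1}z_n\Big).
\end{equation}
The constants $r,\delta$ stay fixed as $c$ varies, and hyperbolic sets of $\f_c$ are understood to lie in $W_c$. The bound on $\delta$ serves only to ensure the next lemma.

\begin{lem}\label{code}
For every $c$, the map $E$ is continuous and injective on $X_c(W_c)$.
\end{lem}

\begin{proof}
The series converges uniformly, which gives continuity. For $z\in W_c$, the solutions $w$ of $P(c,z,w)=0$ are $q$ or $p$ equally spaced points on a circle of radius at least $r^{p/q}$. They are therefore at least $4r^{p/q}/p$ apart. If two orbits first differ at an index $m\ge1$, the second coordinates of their images differ by at least
\[
r\delta^{m-1}\Big(\frac{4r^{p/q}}{p}-\frac{\delta}{(1-\delta)r}\Big)>0.\qedhere
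\]
\end{proof}

The \emph{Cantor bundle} of $\Lambda$ and the \emph{bundle map} on it are
\begin{equation}
\B(\Lambda)=E(X_c(\Lambda)),\qquad f_c=E\circ\sigma\circ E^{-1}.
\end{equation}
By compactness, $E:X_c(\Lambda)\to\B(\Lambda)$ is a homeomorphism. Note that $\pi f_c^nE(\uz)=z_n$. These are the objects of \cite[\S2.3]{SS17}, where $f_c$ is also extended to a neighbourhood of the bundle; the theorem does not involve that extension.

\subsection{The main theorem}
A \emph{holomorphic motion} of $S\subset\C^2$ over a region $U$, based at $c_0\in U$, is a family of injections $h_c:S\to\C^2$, $c\in U$, such that $h_{c_0}$ is the identity and $c\mapsto h_c(x)$ is holomorphic for each $x\in S$. A \emph{$c$-cycle} is a periodic $c$-orbit. We write $\cyc(O,c)$ for the union of the $c$-cycles that lie in $O$.

\begin{mthm}[Siqueira--Smania]\label{main}
Let $\Lambda_{c_0}$ be a hyperbolic set of $\f_{c_0}$. Over every sufficiently small disk $U$ centred at $c_0$, the bundle $\B(\Lambda_{c_0})$ has a holomorphic motion $h$, based at $c_0$, with the following properties. It is the only one satisfying \textup{(a)--(d)}.
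\begin{itemize}
\item[(a)] Each $\Lambda_c=\pi h_c(\B(\Lambda_{c_0}))$ is a hyperbolic set of $\f_c$, and $c\mapsto\Lambda_c$ is continuous in the Hausdorff metric.
\item[(b)] Each $\Lambda_c$ has the same type, expanding or attracting, as $\Lambda_{c_0}$.
\item[(c)] The set $h_c(\B(\Lambda_{c_0}))$ is an $f_c$-invariant subset of $\B(\Lambda_c)$, and $h_c\circ f_{c_0}=f_c\circ h_c$.
\item[(d)] For some $C_0$, we have $|h_u(x)-h_v(x)|\le C_0|u-v|$ for all $u,v\in U$ and $x\in\B(\Lambda_{c_0})$.
\item[(e)] There is an open set $O_0$, independent of $U$ and containing all the $\Lambda_c$, with this property. If $O$ is open, $\Lambda_{c_0}\subset O\subset O_0$, and $U$ is small enough in terms of $O$, then for every $c\in U$ we have $\Lambda_c\subset O$ and
\begin{equation}\label{equiv}
\Lambda_c\supset\cyc(O,c)\iff\Lambda_{c_0}\supset\cyc(O,c_0).
\end{equation}
The implication $\Leftarrow$ holds without shrinking $U$.
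\item[(f)] For each $c\in U$, the bundle $\B(\Lambda_c)$ has exactly one holomorphic motion $g$ over the same disk $U$, based at $c$, which satisfies \textup{(a)--(d)} with $c$ in the role of $c_0$. If $x\in\B(\Lambda_c)$ and $y=g_{c_0}(x)$ lies in $\B(\Lambda_{c_0})$, then $h_c(y)=x$.
\end{itemize}
\end{mthm}

The proof occupies \S\ref{proof}. In (e) we have spelled out the order in which $O$ and $U$ are chosen. It is the order used in the original proof, and we return to it in \S\ref{remark}.

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{Hyperbolicity as an inequality}\label{ineq}
Let $(V,\mu)$ exhibit the hyperbolicity of $\Lambda_{c_0}$. Choose a region $V_0\supset\Lambda_{c_0}$ whose closure $K$ is a compact subset of the region $V\setminus\{0,c_0\}$. Choose a closed disk $D$ centred at $c_0$ and disjoint from $K$. On $D\times K\times K$ the partial derivatives $P_z$ and $P_w$ do not vanish, and
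\[
\kappa(c,z,w)=\frac{\mu(z)\,|P_w(c,z,w)|}{\mu(w)\,|P_z(c,z,w)|}
\]
is continuous.

At a zero of $P$, the number $\kappa$ is the $\mu$-norm of the derivative of the local solution $w\mapsto z$ of $P=0$. This solution is a branch of $\f_c$ in the attracting case, and the inverse of a branch in the expanding case. So $\kappa<1$ at the zeros with $c=c_0$. By compactness we can shrink $D$ and find $\lambda$ such that
\begin{equation}\label{hyp}
\kappa\le\lambda<1\quad\text{at every zero of $P$ in }D\times K\times K.
\end{equation}
Conversely, \eqref{hyp} shows that for $c\in D$ every semi-invariant set of $\f_c$ contained in $V_0$ is hyperbolic for $(V_0,\mu)$, with the same type as $\Lambda_{c_0}$.

\subsection{Continuation of orbits}

\begin{lem}[Existence]\label{exist}
There are $\tau,C>0$ and continuous maps
\[
T_u^c:X_u(K)\to X_c(\C)\qquad(u\in D,\ |c-u|<\tau)
\]
which commute with $\sigma$, such that $T_u^u\uz=\uz$ and each term of $T_u^c\uz$ is a holomorphic function of $c$ with derivative bounded by $C$.
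\end{lem}

\begin{proof}
The space $Y=\{(u,\uz):u\in D,\ \uz\in X_u(K)\}$ is compact, and $\sigma$ acts on it by $\sigma(u,\uz)=(u,\sigma\uz)$. Let $\mathcal A$ be the space of continuous functions $Y\to\C$ with the norm
\[
\|F\|=\sup_Y\mu(z_0)\,|F(u,\uz)|,
\]
which is equivalent to the supremum norm. Regard $u$, $z_0$ and $z_1=z_0\circ\sigma$ as elements of $\mathcal A$, and define
\begin{equation}
\Phi(t,F)=P(u+t,\,F,\,F\circ\sigma).
\end{equation}
This is a continuous polynomial map $\C\times\mathcal A\to\mathcal A$, and $\Phi(0,z_0)=0$. Its partial derivative in $F$ at $(0,z_0)$ is
\[
G\longmapsto P_z\cdot(G+LG),\qquad LG=\frac{P_w}{P_z}\,(G\circ\sigma),
\]
where $P_z$ and $P_w$ are evaluated at $(u,z_0,z_1)$. By \eqref{hyp},
\[
\mu(z_0)\,|LG|=\kappa\,\mu(z_1)\,|G\circ\sigma|\le\lambda\|G\|.
\]
Hence $I+L$ is invertible. So is multiplication by $P_z$, which has no zero on $Y$.

The implicit function theorem gives a holomorphic curve $F_t$, $|t|<\tau$, with $F_0=z_0$ and $\Phi(t,F_t)=0$. After reducing $\tau$ we have $|dF_t/dt|\le C$ on $Y$ for some $C$. Put
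\begin{equation}
T_u^c\uz=\big(F_{c-u}(u,\sigma^n\uz)\big)_{n\ge0}.
\end{equation}
Evaluating $\Phi(c-u,F_{c-u})=0$ at the points $(u,\sigma^n\uz)$ shows that this is a $c$-orbit. The other assertions are immediate from the formula.
\end{proof}

\begin{lem}[Identity theorem for orbits]\label{rigid}
Let $U\subset D$ be a region. For $c\in U$ let $\uz(c)$ and $\uw(c)$ be $c$-orbits whose terms are holomorphic in $c$ and bounded uniformly in $n$ and $c$. If $\uz(u)=\uw(u)\in X_u(K)$ for some $u\in U$, then $\uz(c)=\uw(c)$ for all $c\in U$.
\end{lem}

\begin{proof}
Suppose not. Let $m\ge1$ be the least order of vanishing at $u$ among the functions $z_n-w_n$, and let $b_n$ be the coefficient of $(c-u)^m$ in $z_n-w_n$. The $b_n$ are not all zero, and they are bounded by Cauchy's estimate. Divide the identity
\[
P(c,z_n(c),z_{n+1}(c))-P(c,w_n(c),w_{n+1}(c))=0
\]
by $(c-u)^m$ and let $c\to u$. This gives $P_zb_n+P_wb_{n+1}=0$, with the derivatives evaluated at $(u,z_n(u),z_{n+1}(u))$. By \eqref{hyp}, the bounded sequence $a_n=\mu(z_n(u))|b_n|$ satisfies $a_n\le\lambda a_{n+1}$. Thus $\sup a_n\le\lambda\sup a_n$, so every $b_n$ is zero, a contradiction.
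\end{proof}

\subsection{The choice of $U$}\label{choice}
Let $N_s$ be the open Euclidean $s$-neighbourhood of $\Lambda_{c_0}$. Fix $\eta>0$ with $\overline{N_{3\eta}}\subset V_0\cap W_{c_0}$. If
\begin{equation}\label{isolated}
\cyc(N_s,c_0)\subset\Lambda_{c_0}\quad\text{for some }s>0,
\end{equation}
we also require $3\eta\le s$. Let $U\subset D$ be any open disk centred at $c_0$ whose radius $\rho$ is so small that $2\rho\le\tau$, $C\rho<\eta$, and $N_{3\eta}\subset W_c$ for all $c\in U$.

For $u,c\in U$, the map $T_u^c$ displaces each term by at most $C|c-u|<2\eta$. It therefore sends $X_u(N_\eta)$ into $X_c(N_{3\eta})$. Moreover,
\begin{equation}\label{inverse}
T_c^u\,T_u^c\,\uz=\uz\qquad\text{for }\uz\in X_u(N_\eta).
\end{equation}
Indeed, the families $v\mapsto T_c^vT_u^c\uz$ and $v\mapsto T_u^v\uz$ on $U$ agree at $v=c$. By Lemma \ref{rigid} they agree at $v=u$.

\subsection{The motion and properties (a)--(d)}\label{motion}
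To cover $h$ and $g$ together, take any $u\in U$ and any hyperbolic set $\Lambda\subset N_\eta$ of $\f_u$. Define
\begin{equation}
H_c=E\circ T_u^c\circ E^{-1}:\B(\Lambda)\to\C^2,\qquad c\in U.
\end{equation}
Then $H_u$ is the identity. Each $H_c$ is continuous, and it is injective by \eqref{inverse} and Lemma \ref{code}. The series defining $E$ converges uniformly, so $H_c(x)$ is holomorphic in $c$, with derivative bounded by $C_0=C(1+r/(1-\delta))$. Hence $H$ is a holomorphic motion satisfying (d).

The set $X=T_u^c(X_u(\Lambda))$ is compact, and $\sigma X=X$ because $T_u^c$ commutes with $\sigma$. The set $\Lambda'=\pi H_c(\B(\Lambda))$ of its initial terms is a compact subset of $N_{3\eta}$. The equality $\sigma X=X$ shows that $\Lambda'$ is semi-invariant and that $X\subset X_c(\Lambda')$. By \S\ref{ineq}, $\Lambda'$ is hyperbolic and has the same type as $\Lambda$. By (d), it depends continuously on $c$ in the Hausdorff metric. This proves (a) and (b). Applying $E$ to the relations $\sigma X=X\subset X_c(\Lambda')$ and $T_u^c\sigma=\sigma T_u^c$ gives (c).

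\subsection{Uniqueness}\label{unique}
Let $H'$ be any holomorphic motion of $\B(\Lambda)$ over $U$, based at $u$, which satisfies (a)--(d). Fix $x=E(\uz)\in\B(\Lambda)$. By (b) and (c), we have $H'_c(x)=E(\uw(c))$ for some $\uw(c)\in X_c(W_c)$, and
\[
w_n(c)=\pi f_c^nH'_c(x)=\pi H'_c(f_u^nx).
\]
These functions are holomorphic and bounded by $1/(2r)$, and $\uw(u)=\uz$. Lemma \ref{rigid} gives $\uw(c)=T_u^c\uz$, that is, $H'=H$.

\subsection{Properties (e) and (f)}
Let $h$ be the motion $H$ for $u=c_0$ and $\Lambda=\Lambda_{c_0}$. Since $C\rho<\eta$, every $\Lambda_c$ lies in $N_\eta$. Hence \S\S\ref{motion}--\ref{unique} apply to $u=c$ and $\Lambda=\Lambda_c$ too, and give the unique motion $g$ of (f). Suppose that $x=E(\uz)\in\B(\Lambda_c)$ and that $y=g_{c_0}(x)$ lies in $\B(\Lambda_{c_0})$. By Lemma \ref{code}, the orbit representing $y$ is $T_c^{c_0}\uz$. So $h_c(y)=E(T_{c_0}^cT_c^{c_0}\uz)=x$ by \eqref{inverse}.

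For (e), put $O_0=N_\eta$ and let $O$ be open with $\Lambda_{c_0}\subset O\subset O_0$. By (a), $\Lambda_c\subset O$ for $c$ near $c_0$. The maps $T_u^c$ commute with $\sigma$, so they send cycles to cycles.

Suppose first that \eqref{isolated} holds. Let $c\in U$ and let $\uw$ be a $c$-cycle in $O$. Then $T_c^{c_0}\uw$ is a $c_0$-cycle in $N_{3\eta}$, hence in $\Lambda_{c_0}$. By \eqref{inverse}, $\uw=T_{c_0}^cT_c^{c_0}\uw$ lies in $\Lambda_c$. Both sides of \eqref{equiv} are therefore true, for every $c\in U$.

Suppose now that \eqref{isolated} fails. Then $O$ contains a $c_0$-cycle $\uz$ with $z_0\notin\Lambda_{c_0}$. The right side of \eqref{equiv} is false, so $\Leftarrow$ holds for every $c\in U$. The cycle $T_{c_0}^c\uz$ is within $C|c-c_0|$ of $\uz$, and $\Lambda_c$ is within $C|c-c_0|$ of $\Lambda_{c_0}$. For $c$ near $c_0$, this cycle thus lies in $O$ but not in $\Lambda_c$, and the left side is false as well.

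This proves Main Theorem \ref{main}.\qed

\subsection{Remark on the quantifiers in (e)}\label{remark}
The statement in \cite{SS17} speaks of every sufficiently small $O$ containing all the $\Lambda_c$. The proof there takes $O=V_0$ and chooses $U$ afterwards \cite[\S\S5.1, 5.4]{SS17}, and we have kept that order. We needed to shrink $U$ in terms of $O$ only for the implication $\Rightarrow$, and only when \eqref{isolated} fails. In that case we do not claim \eqref{equiv} for one $U$ and all $O$, but its analogue in the bundle does hold without shrinking $U$.

Namely, suppose that \eqref{isolated} fails, and let $c\in U$ and an open set $O\supset\Lambda_c$ be arbitrary. The compact sets $Z_k=X_{c_0}(\overline{N_{\eta/k}})$, $k\ge2$, decrease to $X_{c_0}(\Lambda_{c_0})$. By continuity, for large $k$ all orbits in $T_{c_0}^c(Z_k)$ begin in $O$. Since $\sigma Z_k\subset Z_k$, they lie entirely in $O$. Now $Z_k$ contains a cycle not lying in $\Lambda_{c_0}$. By \eqref{inverse} and Lemma \ref{code}, its continuation is a $c$-cycle in $O$ which $E$ sends outside $h_c(\B(\Lambda_{c_0}))$. In particular, \eqref{equiv} requires no shrinking of $U$ at any parameter where $h_c$ maps onto $\B(\Lambda_c)$ and $\Lambda_c\subset O$.

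\begin{thebibliography}{CKLY11}

\bibitem[CKLY11]{CKLY11}
Y.-C. Chen, T. Kawahira, H.-L. Li and J.-M. Yuan, \emph{Family of invariant Cantor sets as orbits of differential equations. II: Julia sets}, Internat. J. Bifur. Chaos \textbf{21} (2011), 77--99.

\bibitem[Die60]{Die60}
J. Dieudonn\'e, \emph{Foundations of Modern Analysis}, Academic Press, 1960.

\bibitem[IS10]{IS10}
Y. Ishii and J. Smillie, \emph{Homotopy shadowing}, Amer. J. Math. \textbf{132} (2010), 987--1029.

\bibitem[Jon98]{Jon98}
M. Jonsson, \emph{Holomorphic motions of hyperbolic sets}, Michigan Math. J. \textbf{45} (1998), 409--415.

\bibitem[Lyu83]{Lyu83}
M. Lyubich, \emph{Some typical properties of the dynamics of rational maps}, Russian Math. Surveys \textbf{38} (1983), no.~5, 154--155.

\bibitem[Mat67]{Mat67}
J. Mather, \emph{Anosov diffeomorphisms}, appendix to Part I of S. Smale, \emph{Differentiable dynamical systems}, Bull. Amer. Math. Soc. \textbf{73} (1967), 747--817.

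\bibitem[MM92]{MM92}
R. S. MacKay and J. D. Meiss, \emph{Cantori for symplectic maps near the anti-integrable limit}, Nonlinearity \textbf{5} (1992), 149--160.

\bibitem[Mos69]{Mos69}
J. Moser, \emph{On a theorem of Anosov}, J. Differential Equations \textbf{5} (1969), 411--440.

\bibitem[MSS83]{MSS83}
R. Ma\~n\'e, P. Sad and D. Sullivan, \emph{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 193--217.

\bibitem[Siq20]{Siq20}
C. Siqueira, \emph{Hausdorff dimension of Julia sets of unicritical correspondences}, arXiv:2006.16519.

\bibitem[Siq22]{Siq22}
C. Siqueira, \emph{Dynamics of hyperbolic correspondences}, Ergodic Theory Dynam. Systems \textbf{42} (2022), no.~8; arXiv:1711.02365.

\bibitem[SS17]{SS17}
C. Siqueira and D. Smania, \emph{Holomorphic motions for unicritical correspondences}, Nonlinearity \textbf{30} (2017), 3104--3125. Section numbers refer to arXiv:1608.04333.

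\end{thebibliography}

\end{document}
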